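\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\AMP}{{\mathcal A}^{\rm mp}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Order}{Order}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Order patterns of all lengths]{Order patterns of all lengths for measure preserving interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

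\begin{abstract}
Let $f$ be a Lebesgue measure preserving map of $[0,1]$ with almost all orbits infinite. The relative order of $x,f(x),\dots,f^{n-1}(x)$ is then a random permutation, with distribution $\bmu_n(f)$. Abrams, Babson, Landau, Landau, and Pommersheim found which distributions occur for a single $n$, and asked which sequences $(\bmu_1(f),\bmu_2(f),\dots)$ occur.

We answer this question. Two explicit limit conditions single out the realizable sequences, which form a dense but meager face of the set of shift invariant ones. In particular no $f$ has uniform patterns of every length. The entropy of $\bmu_n(f)$ always falls short of $\log n!$ by a superlinear amount, and no better bound holds.

We also sharpen the theorem for a single $n$. We determine exactly the distributions realized by the conjugates of any given map, by ergodic maps, and by mixing maps, and we realize every interior point of the flow polytope by a continuous, piecewise affine, mixing map.
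\end{abstract}

\maketitle

Pick a point $x$ of $I=[0,1]$ at random, apply a function $f:I\to I$ repeatedly, and record only how the numbers
$$x,\ f(x),\ f^2(x),\ \dots$$
compare with one another. If the orbit is infinite, its first $n$ terms are ranked by a permutation in $S_n$, their \emph{order pattern}. Lebesgue measure $\lambda$ gives this permutation the distribution
$$\bmu_n(f)(\s)=\lambda\{x \mid \Order(x,f(x),\dots,f^{n-1}(x))=\s\}.$$
We write $\bmu(f)=(\bmu_1(f),\bmu_2(f),\dots)$, and we work with the class
$$\AMP=\{f:I\to I\mid f\text{ preserves }\lambda\text{ and almost every orbit is infinite}\}.$$

A.~Abrams, E.~Babson, H.~Landau, Z.~Landau, and J.~Pommersheim \cite{abllp} determined $\bmu_n(\AMP)$ for each fixed $n$. It consists of those open faces of a flow polytope $P_n$ which have no \emph{drift}. J.~Borga and R.~Penaguiao \cite{bp} later identified $P_n$ with the set of limiting frequencies of consecutive patterns in large permutations, and their work and that of C.~Bandt \cite{bandt} shows that each point of $P_n$ extends to a shift invariant random order. Bandt and F.~Shiha \cite{bs} and K.~Keller and M.~Sinn \cite{ks} showed how to recover an ergodic process from its order patterns and its marginal distribution. None of these results says which random orders come from a function. That is the subject of Questions 3 and 4 of \cite{abllp}, which we restate.

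\begin{question}\label{qall}
Which sequences of distributions belong to $\bmu(\AMP)$?
\end{question}
\begin{question}\label{quniform}
Does the sequence of uniform distributions belong to it?
\end{question}

Our main theorem (Theorem \ref{main}) settles Question \ref{qall}. Besides shift invariance, a realizable sequence has two properties. The first is \emph{separation}: a positive proportion of a typical orbit falls between any two of its points. The second is \emph{predictability}: along a typical orbit, the rank of a point nearly determines the rank of its successor. Both are conditions on the numbers $\mu_n(\s)$ alone, and we show that together they are sufficient. The set they define is a dense face of the convex set $P_\infty$ of shift invariant sequences. In contrast with the case of a fixed length, it is meager. Separation by itself characterizes the order patterns of stationary real processes without ties (Proposition \ref{separated}), which answers the stationary half of a problem posed in \cite{bandt}.

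The answer to Question \ref{quniform} is no, and Theorem \ref{uniform} says how near one can come. B.~Maga and S.~Szepessy \cite{ms} recently proved that for a generic continuous measure preserving $f$, the entropy of $\bmu_n(f)$ is $(1-o(1))\log n!$ along a subsequence. We show that for every $f\in\AMP$ the deficit from $\log n!$, divided by $n$, tends to infinity, and that within $\AMP$ it can do so arbitrarily slowly.

Finally, we return to a fixed length and ask what sort of function is needed to realize a given distribution. The functions of \cite{abllp} are block sums, so in general they are neither ergodic nor continuous. For every $T\in\AMP$, invertible or not, we find exactly which distributions come from conjugates of $T$ (Theorem \ref{conjugates}). We also find exactly which come from ergodic functions and which from mixing ones, and we realize the whole interior of $P_n$ by continuous mixing functions (Theorem \ref{affine}).

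Section 1 fixes notation, recalls what we need from \cite{abllp}, and states Theorem \ref{affine}. Sections 2 and 3 treat separation and predictability, and Section 4 combines them into the main theorem. Section 5 concerns the uniform distribution and Section 6 the conjugates of a given function. The proof of Theorem \ref{affine} is in Section 7, and Section 8 lists some remaining problems.

\section{Generalities}

All functions and sets are Borel, and functions that agree almost everywhere are identified. We freely use Poincar\'e recurrence, the ergodic theorem, the ergodic decomposition, and the basic theory of finite Markov chains. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection*{Order patterns}
For distinct reals $y_1,\dots,y_n$, the permutation $\s=\Order(y_1,\dots,y_n)$ is given by $\s(i)=|\{k\mid y_k\le y_i\}|$. The maps $\rho,\rho':S_n\to S_{n-1}$ send a permutation to the patterns of its first and last $n-1$ entries.

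Let $S_\infty$ be the compact metrizable space of total orders on $\N$. If $\om\in S_\infty$ is written as $\prec$, its pattern $\om_n\in S_n$ is given by $\om_n(i)=|\{k\in[n]\mid k\preceq i\}|$. Its \emph{shift} $\tau\om$ is the order in which $i$ precedes $j$ when $i+1\prec j+1$. A sequence $(X_i)$ of distinct reals determines an order, with $i\prec j$ when $X_i<X_j$.

\subsection*{Distributions}
Let $\D_n$ be the simplex of probability distributions on $S_n$, and for $n\geq2$ let
$$P_n=\{\mu\in\D_n\mid\rho_*\mu=\rho'_*\mu\}.$$
Let $\D_\infty$ be the set of sequences $\mu=(\mu_1,\mu_2,\dots)$ with $\mu_n\in\D_n$ and $\rho_*\mu_{n+1}=\mu_n$, in the product topology. We identify such a sequence with the probability measure on $S_\infty$ under which $\om_n$ has distribution $\mu_n$. Then
$$P_\infty=\{\mu\in\D_\infty\mid \mu_n\in P_n\text{ for all }n\ge2\}$$
is the compact convex set of $\tau$-invariant measures, and its extreme points are the ergodic ones. For $f\in\AMP$ the measure $\bmu(f)$ is the law of the order of the stationary sequence $X_i=f^{i-1}(x)$, so $\bmu(f)\in P_\infty$.

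\subsection*{Digraphs}
The digraph $G_{n-1}$ has vertex set $S_{n-1}$, and each $\s\in S_n$ is an edge from $\rho(\s)$ to $\rho'(\s)$. A \emph{flow} on a finite digraph is a probability distribution on the edges which gives equal weight to the edges entering and leaving each vertex. Thus $P_n$ is the set of flows on $G_{n-1}$.

A \emph{face subgraph} $H=(VH,EH)$ of $G_{n-1}$ is the support of a flow. Its connected components are strongly connected. The flows supported in $H$ form a face $F_H$ of $P_n$, whose relative interior $\Int(F_H)$ consists of the flows with support exactly $H$. Paths and loops may repeat vertices, and a loop that does not is \emph{embedded}. The vertices of $F_H$ are the uniform distributions $\chi_\beta$ on the embedded loops $\beta$ of $H$.

The \emph{period} $d$ of a finite strongly connected digraph is the greatest common divisor of the lengths of its loops. The vertices can be given \emph{classes} in $\Z/d$ so that every edge raises the class by one. Two vertices are then joined by paths of all sufficiently large lengths congruent to the difference of their classes.

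\subsection*{Drift}
A path $p$ in $G_{n-1}$ with edges $e_1,\dots,e_\ell$ has a poset $Q_p$ \cite[Section 3]{abllp}. Its elements are $x_1,\dots,x_{\ell+n-1}$, and its order is generated by requiring $x_a,\dots,x_{a+n-1}$ to be a chain with pattern $e_a$ for each $a$. A loop is \emph{totally driftless} if each of the first $n-1$ elements of its poset is incomparable with each of the last $n-1$. A face subgraph is \emph{driftless} if each of its components contains a totally driftless loop. This agrees with the original definition by \cite[Proposition 4.10]{abllp}.

\begin{thm}[{\cite[Theorem 5.8]{abllp}}]\label{old}
For $n\geq 2$, the set $\bmu_n(\AMP)$ is the union of the sets $\Int(F_H)$ over the driftless face subgraphs $H\subseteq G_{n-1}$. It contains $\Int(P_n)$, the digraph $G_{n-1}$ being connected and driftless.
\end{thm}

Our first result improves the functions which realize these faces. Its proof uses a lemma from Section 6, and is given in Section 7.

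\begin{thm}\label{affine}
Let $H\subseteq G_{n-1}$ be a connected driftless face subgraph and let $\mu\in\Int(F_H)$. Then $\mu=\bmu_n(f)$ for an ergodic $f\in\AMP$ which is piecewise affine with finitely many pieces. If $H$ has period $1$ then $f$ can be taken mixing. If $\mu\in\Int(P_n)$ then $f$ can be taken both mixing and continuous.
\end{thm}

\subsection*{Convexity}
A \emph{face} of a convex set is a convex subset which contains the endpoints of a segment whenever it contains an interior point of that segment.

As in \cite{abllp}, we will reach interior points of a polytope by approximating its vertices.

\begin{lem}\label{convex}
Let $F$ be a polytope and $\mu\in\Int(F)$. There is $\delta>0$ such that every convex set $C\subseteq F$ which has a point within $\delta$ of each vertex contains a neighborhood of $\mu$ in $F$.
\end{lem}

\begin{proof}
Work in the affine hull of $F$, with origin $\mu$, and choose $\delta$ so that $F$ contains the closed ball of radius $3\delta$. If a point of norm at most $\delta$ is not in $C$, then some linear functional of norm one is at most $\delta$ on $C$. This functional is at least $3\delta$ at some vertex, hence at least $2\delta$ somewhere on $C$, a contradiction.
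\end{proof}

\section{Separation}

An order on $\N$ comes with no numerical values. In this section we decide when a shift invariant random order can be given stationary ones.

\begin{dfn}
An element $\mu\in P_\infty$ is \emph{separated} if for every $j\ge2$,
$$\lim_{\e\to0}\ \limsup_{n\to\infty}\ \mu_n\{\s\mid |\s(j)-\s(1)|\le\e n\}=0.$$
\end{dfn}

The \emph{height} of $i$ in the order $\om$ is $R_i(\om)=\limsup_n\om_n(i)/n$. Counting the predecessors of $i$ in $[1,n]$ and in $[i,n+i-1]$ gives
\begin{equation}\label{shift}
|\om_n(i)-(\tau^{i-1}\om)_n(1)|\le i-1\qquad(n\geq i),
\end{equation}
so $R_i=R_1\circ\tau^{i-1}$. Call $\om$ \emph{regular} if
\begin{enumerate}
\item[(i)] $\max_{i\le n}|\om_n(i)/n-R_i(\om)|\to0$ as $n\to\infty$, and
\item[(ii)] $i\prec j$ if and only if $R_i(\om)<R_j(\om)$.
\end{enumerate}
The regular orders form a Borel set. Since each $\om_n$ is a permutation, (i) implies that the heights are equidistributed in $I$.

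The next lemma is essentially in \cite{bs} and \cite[Lemma 3]{ks}.

\begin{lem}\label{heights}
Let $(X_i)$ be an ergodic stationary sequence of reals whose terms are almost surely distinct. Let $\varphi$ be the distribution function of $X_1$, and put $\varphi^{-1}(y)=\inf\{x\mid\varphi(x)\ge y\}$. Almost surely the order of $(X_i)$ is regular, with $R_i=\varphi(X_i)$ and $X_i=\varphi^{-1}(R_i)$.
\end{lem}

\begin{proof}
By recurrence an atom of $X_1$ would produce equal terms, so $\varphi$ is continuous. Let $\varphi_n$ be the empirical distribution function of $X_1,\dots,X_n$. Almost surely $\varphi_n\to\varphi$ at every rational, by the ergodic theorem, and hence uniformly, by monotonicity and the continuity of $\varphi$. As $\om_n(i)/n=\varphi_n(X_i)$, this gives (i) with $R_i=\varphi(X_i)$. The countably many maximal intervals on which $\varphi$ is constant have probability zero, so almost surely $X_i=\varphi^{-1}(\varphi(X_i))$. Hence the $R_i$ are distinct, and (ii) follows.
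\end{proof}

\begin{prop}\label{separated}
For $\mu\in P_\infty$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is separated;
\item $\mu$ is the law of the order of a stationary real sequence with almost surely distinct terms;
\item $\mu$-almost every order is regular.
\end{enumerate}
If these hold and $\mu$ is ergodic, then $R_1$ has law $\lambda$.
\end{prop}

\begin{proof}
Assume (1). The functions $\om_n(1)/n$ are not given as ergodic averages, so we do not yet know that they converge. They are bounded, however, so along some subsequence they converge weakly in $L^2(\mu)$ to a function $X_1$. The sequence $X_i=X_1\circ\tau^{i-1}$ is stationary. Composition with $\tau$ is an isometry of $L^2(\mu)$, so by \eqref{shift}, $X_i$ is the weak limit of $\om_n(i)/n$ along the same subsequence.

Fix $j\geq 2$ and let $B=\{\om\mid 1\prec j\text{ and }X_j\le X_1\}$. On $B$ we have $\om_n(j)>\om_n(1)$. Taking the limit along the subsequence, we get for every $\e>0$
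\begin{align*}
0\ge\int_B(X_j-X_1)\,d\mu&=\lim\int_B\frac{|\om_n(j)-\om_n(1)|}{n}\,d\mu\\
&\ge\e\Big(\mu(B)-\limsup_{n\to\infty}\mu_n\{\s\mid|\s(j)-\s(1)|\le\e n\}\Big).
\end{align*}
Dividing by $\e$ and letting $\e\to0$ gives $\mu(B)=0$. In the same way the set where $j\prec1$ and $X_1\le X_j$ is null. By shift invariance, almost surely $i\prec j$ implies $X_i<X_j$ for all $i$ and $j$. This is (2).

A sequence as in (2) is a mixture of ergodic stationary sequences, almost all of which have almost surely distinct terms. So (2) implies (3) by Lemma \ref{heights}. If (3) holds, then $|\om_n(j)-\om_n(1)|/n$ converges almost surely to $|R_j-R_1|>0$, which gives (1).

The last assertion follows from the equidistribution of the heights and the ergodic theorem.
\end{proof}

\section{Prediction}

For $K\geq 1$ let $\Lip_K$ be the set of $K$-Lipschitz functions $I\to I$. It is compact in the uniform norm. The \emph{prediction error} of $\s\in S_n$ is
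$$\Err_K(\s)=\min_{g\in\Lip_K}\ \frac1n\sum_{i=1}^{n-1}\Big|\frac{\s(i+1)}n-g\Big(\frac{\s(i)}n\Big)\Big|.$$
It lies in $[0,1]$ and is nonincreasing in $K$. Only the values $g(j/n)$ matter, so it is the value of a finite linear program.

\begin{dfn}
An element $\mu\in P_\infty$ is \emph{predictable} if
$$\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sum_{\s\in S_n}\mu_n(\s)\Err_K(\s)=0.$$
\end{dfn}

The predictor $g$ is allowed to depend on $\s$. This is needed because different ergodic components of a function move the heights in different ways.

\begin{lem}\label{errlimit}
If $\nu\in P_\infty$ is ergodic and separated, then $\nu$-almost surely $\Err_K(\om_n)$ converges to
$$e_K(\nu)=\min_{g\in\Lip_K}\int|R_2-g(R_1)|\,d\nu.$$
\end{lem}

\begin{proof}
In the definition of $\Err_K(\om_n)$, replace each $\om_n(i)/n$ by $R_i$. The value changes by at most $(K+1)\max_{i\le n}|\om_n(i)/n-R_i|$, which tends to zero almost surely by Proposition \ref{separated}. By the ergodic theorem, almost surely
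$$\frac1n\sum_{i=1}^{n-1}|R_{i+1}-g(R_i)|\longrightarrow\int|R_2-g(R_1)|\,d\nu$$
for all $g$ in a countable dense subset of $\Lip_K$. Both sides are $1$-Lipschitz in $g$. By compactness the convergence is uniform on $\Lip_K$, so the minima converge.
\end{proof}

\begin{lem}\label{ergodiccase}
Let $\nu\in P_\infty$ be ergodic and separated. Then $\nu$ is predictable if and only if there is $f:I\to I$ with $R_2=f(R_1)$ almost surely. Such an $f$ is an ergodic element of $\AMP$, and $\bmu(f)=\nu$.
\end{lem}

\begin{proof}
By Lemma \ref{errlimit} and bounded convergence, $\nu$ is predictable if and only if $e_K(\nu)\to0$. Recall that $R_1$ has law $\lambda$. If $e_K(\nu)\to0$ and $g_K$ are minimizers, then $g_K(R_1)\to R_2$ in $L^1(\nu)$. So $(g_K)$ is Cauchy in $L^1(\lambda)$, and its limit $f$ satisfies $R_2=f(R_1)$. The converse holds because Lipschitz functions are dense in $L^1(\lambda)$.

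Given such an $f$, it preserves $\lambda$ because $R_1$ and $R_2$ both have law $\lambda$. It is ergodic because $R_1$ is a factor map from $\tau$ to $f$. Almost surely $R_i=f^{i-1}(R_1)$ for all $i$, and by regularity these numbers are distinct and have order $\om$. Thus $f\in\AMP$ and $\bmu(f)=\nu$.
\end{proof}

\begin{lem}\label{mixtures}
Let $\mu=\int\nu_t\,dm(t)$, where $m$ is a probability measure and $(\nu_t)$ is a measurable family of ergodic elements of $P_\infty$. Then $\mu$ is separated and predictable if and only if almost every $\nu_t$ is.
\end{lem}

\begin{proof}
By condition (3) of Proposition \ref{separated}, $\mu$ is separated if and only if almost every $\nu_t$ is. In that case Lemma \ref{errlimit} and bounded convergence give
$$\lim_{K\to\infty}\lim_{n\to\infty}\int\Err_K(\om_n)\,d\mu=\int\lim_{K\to\infty}e_K(\nu_t)\,dm(t).$$
The right side vanishes exactly when almost every $\nu_t$ is predictable.
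\end{proof}

\section{Measure preserving functions}

We can now describe $\bmu(\AMP)$. After some examples, two more lemmas will complete the proof.

\begin{thm}\label{main}
\begin{enumerate}
\item A sequence $\mu\in\D_\infty$ belongs to $\bmu(\AMP)$ if and only if it lies in $P_\infty$ and is separated and predictable.
\item The set $\bmu(\AMP)$ is a face of $P_\infty$, and $\bmu$ is a bijection from the ergodic functions in $\AMP$ onto the extreme points of this face.
\item The set $\bmu(\AMP)$ is dense and meager in $P_\infty$.
\end{enumerate}
\end{thm}

\begin{example}\label{iid}
The sequence of uniform distributions is the law of the order of independent uniform points of $I$. It is ergodic and separated. By Lemma \ref{heights} the heights $R_1$ and $R_2$ are independent, so by Lemma \ref{ergodiccase} it is not predictable. Hence no $f\in\AMP$ has $\bmu_n(f)$ uniform for all $n$.
\end{example}

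\begin{example}
By Theorem \ref{old} there are $f_k\in\AMP$ with $\bmu_k(f_k)$ uniform. Scaled copies of the $f_k$ on disjoint intervals of lengths $2^{-k}$ realize $\mu=\sum_{k\geq1}2^{-k}\bmu(f_k)$. Every $\mu_n$ has full support, just as in Example \ref{iid}. So no criterion that looks only at supports, as drift does, can answer Question \ref{qall}.

The point mass at the order $1\prec2\prec\cdots$ is predictable, with $g(x)=x$, but not separated. The same is true of its average with $\mu$, although each term of that average lies in $\Int(P_n)$. Thus neither condition in (1) can be dropped, even for sequences whose terms are realizable one at a time.
\end{example}

A block sum combines only countably many functions. The next lemma combines a continuum of them.

\begin{lem}[Interleaving]\label{interleave}
Let $(\nu_t)_{t\in I}$ be a measurable family in $P_\infty$, almost all of whose members are ergodic, separated, and predictable. Then $\int_0^1\nu_t\,dt\in\bmu(\AMP)$.
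\end{lem}

\begin{proof}
For almost every $t$, Lemma \ref{ergodiccase} gives $f_t\in\AMP$ with $\bmu(f_t)=\nu_t$. We first make this choice jointly measurable. Give $I\times S_\infty$ the measure $dt\,d\nu_t(\om)$. The pair $(t,R_1)$ has law $\lambda\times\lambda$. Choose a Borel function $g:I^2\to I$ such that $g(t,R_1)$ is the conditional expectation of $R_2$ given $(t,R_1)$. For almost every $t$ and all intervals $J$ with rational endpoints,
$$\int_Jg(t,x)\,dx=\int_{\{R_1\in J\}}R_2\,d\nu_t=\int_Jf_t(x)\,dx.$$
So $g(t,\cdot)=f_t$ almost everywhere, for almost every $t$. In particular $\hat g(t,x)=(t,g(t,x))$ preserves $\lambda\times\lambda$.

Write $t,x\in[0,1)$ in binary, using expansions that do not end in a string of ones, and set
$$\Phi(0.t_1t_2\ldots,\ 0.x_1x_2\ldots)=0.t_1x_1t_2x_2\ldots.$$
This Borel injection carries $\lambda\times\lambda$ to $\lambda$, so $f=\Phi\hat g\Phi^{-1}$ is defined almost everywhere and preserves $\lambda$. For fixed $t$ the map $x\mapsto\Phi(t,x)$ is strictly increasing. Hence for almost every $(t,x)$, the $f$-orbit of $\Phi(t,x)$ is infinite and has the same order as the $f_t$-orbit of $x$. Therefore $f\in\AMP$ and $\bmu(f)=\int_0^1\nu_t\,dt$.
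\end{proof}

\begin{lem}\label{meager}
The separated elements form a meager subset of $P_\infty$.
\end{lem}

\begin{proof}
Every separated element lies in one of the closed sets
$$Z_k=\big\{\mu\in P_\infty\ \big|\ \mu_n\{\s\mid|\s(2)-\s(1)|\le n/k\}\le\tfrac12\text{ for all }n\ge k\big\},\qquad k\in\N.$$
We show that these have empty interior. Let $\mu\in P_\infty$ and $m\ge2$. Cut $\N$ into consecutive blocks of length $m$, order the blocks internally by independent samples from $\mu_m$, and place each block entirely below the next. The law $\eta$ of this order is $\tau^m$-invariant, so $\mu^{(m)}=\frac1m\sum_{i=0}^{m-1}\tau^i_*\eta$ lies in $P_\infty$.

For $0\le i\le m-n$ the pattern $\om_n$ has law $\mu_n$ under $\tau^i_*\eta$. Hence $\mu^{(m)}\to\mu$ as $m\to\infty$. But under $\mu^{(m)}$ we have $|\om_n(2)-\om_n(1)|<2m$ for all $n$, so $\mu^{(m)}$ lies in no $Z_k$.
\end{proof}

\begin{proof}[Proof of main theorem]
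For (1), let $f\in\AMP$, and decompose $\lambda=\int\lambda_t\,dm(t)$ into ergodic $f$-invariant measures. For almost every $t$, the sequence $X_i=f^{i-1}(x)$ with $x$ drawn from $\lambda_t$ satisfies the hypotheses of Lemma \ref{heights}. The law $\nu_t$ of its order is ergodic and separated. If $\varphi$ is the distribution function of $\lambda_t$, then $R_2=\varphi(f(\varphi^{-1}(R_1)))$ almost surely, so $\nu_t$ is predictable by Lemma \ref{ergodiccase}. By Lemma \ref{mixtures}, $\bmu(f)=\int\nu_t\,dm(t)$ is separated and predictable.

Conversely, let $\mu\in P_\infty$ be separated and predictable. Its ergodic decomposition is a probability measure on the compact metrizable space $P_\infty$, and so is the image of $\lambda$ under a Borel map $t\mapsto\nu_t$. Thus $\mu=\int_0^1\nu_t\,dt$ with almost every $\nu_t$ ergodic. Lemmas \ref{mixtures} and \ref{interleave} give $\mu\in\bmu(\AMP)$.

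For (2), suppose $\mu=s\mu'+(1-s)\mu''$ with $0<s<1$ and $\mu',\mu''\in P_\infty$. Separation and predictability each say that certain nonnegative linear functions of $\mu_n$ become small in the limit. So each holds for $\mu$ if and only if it holds for both $\mu'$ and $\mu''$, and $\bmu(\AMP)$ is a face. Its extreme points are therefore its ergodic members. If $f$ is ergodic then so is its factor $\bmu(f)$, and every ergodic member arises in this way by Lemma \ref{ergodiccase}. For ergodic $f$, Lemma \ref{heights} shows that the law of $(R_1,R_2)$ under $\bmu(f)$ is that of $(x,f(x))$. Hence $\bmu(f)$ determines $f$ among ergodic functions.

For (3), let $\mu\in P_\infty$ and $n\geq2$. By Theorem \ref{old} we can choose $f\in\AMP$ with $\bmu_n(f)$ arbitrarily close to $\mu_n$, and then $\bmu_k(f)$ is close to $\mu_k$ for all $k\le n$. This proves density. Meagerness follows from (1) and Lemma \ref{meager}.
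\end{proof}

The iterated limits in the criterion cannot be traded for a condition of lower Borel complexity.

\begin{cor}
The set $\bmu(\AMP)$ is an $F_{\s\delta}$ subset of $P_\infty$, but not a $G_{\delta\s}$.
\end{cor}

\begin{proof}
Each condition in Theorem \ref{main}(1) says that for every rational $\delta>0$ there is $k$ such that a certain linear function of $\mu_n$, depending on $k$, is at most $\delta$ for all $n\ge k$. There are countably many conditions, so the set is an $F_{\s\delta}$.

Being dense and meager, it is not a $G_\delta$. We use two facts from \cite[Sections 21 and 23]{kechris}. A Borel subset of a Polish space which is not a $G_\delta$ meets some Cantor set $C$ in a countable dense subset $Y$ of $C$ (Hurewicz), and for such a pair $Y^\N$ is not a $G_{\delta\s}$ in $C^\N$. Take $C$ and $Y$ for the set $\bmu(\AMP)$. The map $C^\N\to P_\infty$ sending $(\mu^{(k)})$ to $\sum2^{-k}\mu^{(k)}$ is continuous. By the face property and block sums, the preimage of $\bmu(\AMP)$ is exactly $Y^\N$.
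\end{proof}

\section{Entropy and the uniform distribution}

Example \ref{iid} has a sharp quantitative form. Note that the sets $A_n$ below do not depend on $f$.

\begin{thm}\label{uniform}
\begin{enumerate}
\item For every $c>0$ there are sets $A_n\subseteq S_n$, with $|A_n|\le c^nn!$ for large $n$, such that $\bmu_n(f)(A_n)\to1$ for every $f\in\AMP$.
\item For every sequence $C_n\to\infty$ there is a mixing $f\in\AMP$ such that $\bmu_n(f)(\s)\le C_n^{\,n}/n!$ for all large $n$ and all $\s\in S_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), choose $\e>0$ with $8e^2\e<c$, and let
$$A_n=\{\s\in S_n\mid\Err_{\sqrt n}(\s)\le\e\}.$$
If $f\in\AMP$ then $\bmu(f)$ is predictable. As $\Err_K$ is nonincreasing in $K$, the mean of $\Err_{\sqrt n}$ under $\bmu_n(f)$ tends to zero, and so $\bmu_n(f)(A_n)\to1$.

To count $A_n$, cut $[n]$ into at most $\lceil\sqrt n/\e\rceil$ blocks of diameter at most $\e\sqrt n$. For $g\in\Lip_{\sqrt n}$, the function $j\mapsto ng(j/n)$ is within $\e n+1$ of a function $\bar g:[n]\to\{0,\dots,n\}$ which is constant on blocks. There are $e^{o(n)}$ such functions $\bar g$. If $n$ is large and $\s\in A_n$, then for one of them the integers $\delta_i=\s(i+1)-\bar g(\s(i))$ satisfy $\sum_{i<n}|\delta_i|\le3\e n^2$. For large $n$ the number of such integer vectors is at most
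$$2^n\binom{\lfloor3\e n^2\rfloor+n}{n}\le\frac{(8\e n^2)^n}{n!}\le(8e^2\e)^nn!,$$
since $n^n\le e^nn!$. The data $\bar g$, $\s(1)$, and $(\delta_i)$ determine $\s$. Hence $|A_n|\le c^nn!$ for large $n$.

For (2), choose $N_k$ so that $C_n\ge2^{k+1}$ for all $n\ge N_k$, and choose a strictly increasing function $a:\N\to\N$ with $a(k)>\max(k,N_k^2)$. In binary, let
$$f(0.b_1b_2b_3\ldots)=0.b_{a(1)}b_{a(2)}b_{a(3)}\ldots.$$
This function preserves $\lambda$, and the $k$th digit of $f^i(x)$ is $b_{a^i(k)}$. So $f^i(x)$ is independent of the first $i$ digits of $x$, and $f$ is mixing.

For $i\geq1$, the points $x$ and $f^i(x)$ share their first $m$ digits with probability $2^{-m}$. Indeed, once the digits beyond the $m$th are fixed, the equations $b_k=b_{a^i(k)}$ determine $b_m,b_{m-1},\dots,b_1$ in turn. By invariance the same holds for any two different iterates. Letting $m\to\infty$ shows that $f\in\AMP$.

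Now let $m=n^2\geq a(1)$, and let $s$ be the largest integer with $a(s)\le m$. Consider the $n\times m$ array whose rows are the first $m$ digits of $x,f(x),\dots,f^{n-1}(x)$. If $a^i(k)=a^{i'}(k')$ with $i<i'$, then $k\in a(\N)$. So the entries in the $m-s$ columns not indexed by $a(\N)$ are distinct digits of $x$, and any given array has probability at most $2^{-n(m-s)}$. The number of arrays with distinct rows in the lexicographic pattern $\s$ is $\binom{2^m}n\le2^{mn}/n!$. Since $\binom n2n!\le n^{n+1}\le2^{n^2}$, we obtain
$$\bmu_n(f)(\s)\le\frac{2^{ns}}{n!}+\binom n22^{-m}\le\frac{2^{n(s+1)}}{n!}.$$
Finally $N_s^2<a(s)\le n^2$, so $2^{s+1}\le C_n$.
\end{proof}

Let $h_n(f)=-\sum_\s\bmu_n(f)(\s)\log\bmu_n(f)(\s)$ be the permutation entropy of order $n$.

\begin{cor}
For every $f\in\AMP$,
$$\frac{\log n!-h_n(f)}n\longrightarrow\infty.$$
Given any sequence tending to infinity, there is a mixing $f\in\AMP$ for which this ratio is eventually at most that sequence.
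\end{cor}

\begin{proof}
With $A_n$ as in Theorem \ref{uniform}(1), splitting $S_n$ into $A_n$ and its complement gives
$$h_n(f)\le\log2+\log n!+\bmu_n(f)(A_n)\,n\log c$$
for large $n$. As $c>0$ is arbitrary, the first claim follows. The function in Theorem \ref{uniform}(2) has $h_n(f)\ge\log n!-n\log C_n$ for large $n$, which gives the second.
\end{proof}

\section{Conjugates of a given function}

By Theorem \ref{main}(2), an ergodic function is determined by its whole sequence of distributions. We now fix $n\geq2$ and show that a single term sees very little of the dynamics. A \emph{conjugate} of $T\in\AMP$ is a function $hTh^{-1}$, where $h$ is a measure preserving bijection between subsets of $I$ of full measure.

\begin{thm}\label{conjugates}
Let $T\in\AMP$ and $\mu\in P_n$. Let $H_1,\dots,H_s$ be the components of the support of $\mu$, with periods $d_1,\dots,d_s$. Then $\mu=\bmu_n(f)$ for some conjugate $f$ of $T$ if and only if
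\begin{enumerate}
\item every $H_i$ is driftless, and
\item up to null sets, $I$ has a partition into sets $X_{i,j}$, with $i\in[s]$ and $j\in\Z/d_i$, such that $T^{-1}(X_{i,j+1})=X_{i,j}$ and $\lambda(X_{i,j})=\mu(EH_i)/d_i$.
\end{enumerate}
\end{thm}

\begin{example}
The digraph $G_{n-1}$ has a loop of length one, so condition (2) is vacuous on $\Int(P_n)$. Thus every $T\in\AMP$ has a conjugate whose patterns of length $n$ are exactly uniform. On the other hand, the square face of $P_3$, with edges $132$, $231$, $213$, $312$, is driftless \cite[Example 5.9]{abllp} and has period $2$. No point of it is realized by a mixing function.
\end{example}

For invertible maps, J.~Kieffer \cite{kieffer} and S.~Alpern and V.~S.~Prasad \cite{ap} showed how to code a process so as to obtain prescribed marginals. Proposition \ref{coding} below is a result of this kind. Since $T$ need not be invertible, we prove it with markers that are read only in forward time. J.~Greb\'\i k and C.~Higgins \cite{gh} use such markers to construct Borel homomorphisms to digraphs.

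Until the proof of Theorem \ref{conjugates}, let $H\subseteq G_{n-1}$ be a connected driftless face subgraph of period $d$.

\subsection*{Lifts}
Let $\tH$ be the following countable digraph. Its vertices are the $(n-1)$-tuples of distinct rationals with pattern in $VH$. Its edges are the $n$-tuples of distinct rationals with pattern in $EH$, and each runs from its first $n-1$ entries to its last $n-1$. An edge is determined by its endpoints. Taking patterns projects $\tH$ to $H$, and we give each vertex the class of its image.

\begin{lem}\label{lifts}
A finite path in $H$ has a lift to $\tH$ starting at any given lift of its first vertex, and one ending at any given lift of its last vertex. If $L$ is a sufficiently large multiple of $d$, then any two vertices of $\tH$ of the same class are joined by a path of length $L$. In particular $\tH$ is strongly connected.
\end{lem}

\begin{proof}
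A lift of a path $p$ of positive length is the same as a strictly increasing map $Q_p\to\Q$. Any strictly increasing map from a subposet of a finite poset to $\Q$ extends to the whole poset, one element at a time. Indeed, by transitivity the values already assigned below a new element are smaller than those assigned above it. Applying this to the chain of the first $n-1$ elements, or of the last $n-1$, proves the first claim.

For a totally driftless loop $\gamma$ in $H$, these two chains are disjoint and have no relations between them. So $\gamma$ can be lifted with both ends prescribed. If $L$ is a large multiple of $d$, any two vertices of $H$ of the same class are joined by a path $p\gamma q$ of length $L$. Given lifts of these two vertices, lift $p$ forward from the first and $q$ backward from the second, and join the results by a lift of $\gamma$.
\end{proof}

\subsection*{Codings}
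Let $X\subseteq I$ have positive measure, and let $\lambda_X$ be normalized Lebesgue measure on $X$. Suppose that $T:X\to X$ preserves $\lambda_X$ and has only infinite orbits, and that $\theta:X\to\Z/d$ satisfies $\theta(Tx)=\theta(x)+1$.

\begin{lem}[Markers]\label{markers}
For every $N$ there is a set $M\subseteq\theta^{-1}(0)$ which almost every orbit visits infinitely often, at times at least $N$ apart. Moreover $\lambda_X(M)\le1/N$.
\end{lem}

\begin{proof}
Call a set $A$ \emph{sparse} if $A\cap T^{-i}A=\emptyset$ for $0<i<N$. As $U$ runs over the intervals with rational endpoints, the sets $(U\cap\theta^{-1}(0))\setminus\bigcup_{0<i<N}T^{-i}U$ are sparse and cover $\theta^{-1}(0)$. List them as $A_1,A_2,\dots$, and let $Y_j$ be the set of points whose orbit visits $A_j$ infinitely often. Then $T^{-1}Y_j=Y_j$. Every orbit meets $\theta^{-1}(0)$, so by recurrence the $Y_j$ cover almost all of $X$. Put
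$$M=\bigcup_j\Big(A_j\cap\Big(Y_j\setminus\bigcup_{i<j}Y_i\Big)\Big).$$
The pieces lie in disjoint invariant sets, so $M$ is sparse, and every orbit in $\bigcup Y_j$ visits it infinitely often. The sets $T^{-i}M$ with $0\le i<N$ are disjoint, which bounds the measure.
\end{proof}

\begin{prop}\label{coding}
For every $\mu\in\Int(F_H)$ there is $g:X\to\Q$ such that the numbers $g(x),g(Tx),\dots,g(T^{n-1}x)$ are almost surely distinct and their order pattern has distribution $\mu$.
\end{prop}

\begin{proof}
A \emph{coding} is a map $u:X\to V\tH$ such that for almost every $x$ there is an edge from $u(x)$ to $u(Tx)$. Let $\phi(u)$ be the distribution of the pattern of this edge. It lies in $F_H$ because $T$ preserves measure. If $g$ is the first coordinate of $u$, the edge is $(g(x),\dots,g(T^{n-1}x))$. So it suffices to find a coding with $\phi(u)=\mu$.

Fix $L$ as in Lemma \ref{lifts} and a vertex $o$ of $\tH$ of class $0$. For each vertex $y$ of class $0$, fix a path with successive vertices
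$$o=p_L(y),\ p_{L-1}(y),\ \dots,\ p_0(y)=y.$$
Let $N>2L$, take $M$ from Lemma \ref{markers}, and discard the orbits that visit $M$ only finitely often. Set
$$k(x)=\min\{i\ge1\mid T^ix\in M\},\qquad r(x)=T^{k(x)}x.$$
If $k(x)\ge2$ then $k(Tx)=k(x)-1$ and $r(Tx)=r(x)$. On $M$ the function $k$ is at least $N$ and divisible by $d$. In particular every orbit visits $M'=\{x\mid k(x)=L\}$ infinitely often. Let $\mathcal C_N\subseteq F_H$ be the set of all $\phi(u)$, where $u$ is a coding equal to $o$ on $M'$.

\emph{Step 1: $\mathcal C_N$ approaches every vertex of $F_H$ as $N\to\infty$.}
Let $\beta$ be an embedded loop in $H$, of length $\ell$, based at a vertex of class $0$. By Lemma \ref{lifts} the backward infinite path $\cdots\beta\beta$ has a lift, whose vertices we call $\dots,z_{2L+1},z_{2L}$. Continue it by a path $z_{2L},\dots,z_L=o$. The vertex $z_j$ has class $-j$. Define
$$u(x)=\begin{cases}z_{k(x)}&\text{if }k(x)\ge L,\\ p_{k(x)}\big(z_{k(r(x))}\big)&\text{if }k(x)\le L.\end{cases}$$
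The second line makes sense because $z_{k(r(x))}$ has class $0$, and both lines give $o$ on $M'$. If $k(x)\ge2$, then $u(x)$ and $u(Tx)$ are successive vertices of one of the chosen paths. If $k(x)=1$, then $Tx=r(x)$, so $u(x)=p_1(y)$ and $u(Tx)=y$ for $y=z_{k(r(x))}$. Thus $u$ is a coding.

Let $a_j=\lambda_X\{k=j\}$. These numbers sum to $1$. They are nonincreasing, since $\{k=j+1\}\subseteq T^{-1}\{k=j\}$, and $a_1=\lambda_X(M)\le1/N$. It follows that the sums of the $a_j$ over the residue classes modulo $\ell$ differ from one another by at most $1/N$. Outside the set $\{k\le2L\}$, which has measure at most $2L/N$, the edge at $x$ projects to the edge of $\beta$ indexed by $k(x)$ modulo $\ell$. Hence $\phi(u)\to\chi_\beta$ as $N\to\infty$.

\emph{Step 2: $\mathcal C_N$ is convex.}
Let $u$ and $u'$ be codings equal to $o$ on $M'$. Let $q(x)$ be the first of the points $Tx,T^2x,\dots$ to lie in $M'$. For $A\subseteq M'$, let $u_A$ equal $u$ on $q^{-1}(A)$ and $u'$ elsewhere. For every $x$, either $q(Tx)=q(x)$, or else $Tx\in M'$ and $u(Tx)=u'(Tx)$. So $u_A$ is a coding equal to $o$ on $M'$. Its edge at $x$ is that of $u$ if $q(x)\in A$, and that of $u'$ otherwise.

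Therefore $A\mapsto\phi(u_A)-\phi(u')$ is a finite vector measure on $M'$. It has no atoms, because each fiber $q^{-1}(y)\subseteq\bigcup_iT^{-i}\{y\}$ is null. Lyapunov's theorem \cite[Theorem 5.5]{rudin} states that a finite atomless measure with values in a finite dimensional space has convex range. Here the range contains $0$ and $\phi(u)-\phi(u')$, so $\mathcal C_N$ contains the segment from $\phi(u')$ to $\phi(u)$.

By the two steps and Lemma \ref{convex}, $\mu\in\mathcal C_N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjugates}]
Suppose $\mu=\bmu_n(f)$ for a conjugate $f$ of $T$. Then (1) holds by Theorem \ref{old}. Let $v(x)=\Order(x,\dots,f^{n-2}(x))$. For almost every $x$, the support of $\mu$ contains an edge from $v(x)$ to $v(f(x))$. So the sets on which $v(x)$ lies in $H_i$ and has class $j$ satisfy (2) for $f$, and the conjugacy transfers them to $T$.

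Conversely, assume (1) and (2). After discarding a null set, $T$ maps each $X_{i,j}$ into $X_{i,j+1}$ and has only infinite orbits. Apply Proposition \ref{coding} on each set $\bigcup_jX_{i,j}$, with $\theta=j$ on $X_{i,j}$, to the normalized restriction of $\mu$ to $H_i$. Together the results give $g:I\to\Q$ such that $\Order(g(x),\dots,g(T^{n-1}x))$ is defined almost everywhere and has distribution $\mu$. Set
$$h(x)=\lambda\{y\mid g(y)<g(x)\}+\lambda\{y\le x\mid g(y)=g(x)\}.$$
Up to null sets, $h$ is a measure preserving bijection from each level set $\{g=a\}$ to the open interval with endpoints $\lambda\{g<a\}$ and $\lambda\{g\le a\}$. These intervals are disjoint, have total length $1$, and are arranged in the order of the values $a$. So $f=hTh^{-1}$ is a conjugate of $T$. For almost every $x$ the points $f^i(h(x))=h(T^ix)$, $0\le i<n$, have the same pattern as the numbers $g(T^ix)$. Hence $\bmu_n(f)=\mu$.
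\end{proof}

\begin{cor}\label{classes}
For each class of functions below, the image under $\bmu_n$ is the union of the sets $\Int(F_H)$, over those connected driftless $H$ whose period $d$ is as stated:
\begin{itemize}
\item the conjugates of a given ergodic $T\in\AMP$: $e^{2\pi i/d}$ is an eigenvalue of $T$;
\item all ergodic functions in $\AMP$: $d$ is arbitrary;
\item all mixing functions in $\AMP$: $d=1$.
\end{itemize}
\end{cor}

\begin{proof}
For ergodic $T$, condition (2) forces $s=1$. A partition as in (2) gives the eigenfunction equal to $e^{2\pi ij/d}$ on $X_{1,j}$. Conversely, an eigenfunction with eigenvalue $e^{2\pi i/d}$ has constant $d$th power, and its level sets give such a partition. This proves the first item. A mixing function has no eigenvalue other than $1$, so the other two follow from the first and Theorem \ref{affine}.
\end{proof}

\section{Proof of Theorem \ref{affine}}

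We lift $\mu$ to a flow on a finite part of $\tH$, and then use the standard piecewise affine model of a Markov chain. Continuity is obtained by a perturbation, whose error is removed with Brouwer's fixed point theorem. As before, $d$ is the period of $H$. Write $\pi$ for the affine map which projects flows on a finite subgraph of $\tH$ to $F_H$.

\begin{lem}\label{finite}
Let $\mu\in\Int(F_H)$. There exist
\begin{enumerate}
\item[(i)] a finite strongly connected subgraph $D\subset\tH$ of period $d$ which is not a single embedded loop,
\item[(ii)] a closed ball $B$ of positive radius about $\mu$ in the affine hull of $F_H$, and
\item[(iii)] an affine map $\nu\mapsto w(\nu)$ from $B$ to the strictly positive flows on $D$, with $\pi(w(\nu))=\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $L$ as in Lemma \ref{lifts}. For each embedded loop $\beta$ of $H$, lift $\beta^m$ and close the lift by a path of length $L$. The normalized edge count of the resulting loop is a flow whose projection tends to $\chi_\beta$ as $m\to\infty$. By Lemma \ref{convex} we may fix $m$ so that the convex hull of these projections contains a neighborhood of $\mu$ in $F_H$.

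Let $D$ be a finite strongly connected subgraph of $\tH$ containing these loops, loops of lengths $L$ and $L+d$, and a vertex on none of them. Then (i) holds. The strictly positive flows form the relative interior of the polytope of flows on $D$, and an affine map carries the relative interior of a polytope onto that of its image. So $\mu=\pi(w^0)$ for a strictly positive flow $w^0$. Moreover $\pi$ maps the affine hull of this polytope onto that of $F_H$. Choose an affine right inverse sending $\mu$ to $w^0$, and restrict it to a small ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Take $D$, $B$, and $w(\cdot)$ from Lemma \ref{finite}. Number the vertices of $D$ as $1,\dots,N$ so that their first coordinates are nondecreasing. Let $W$ be the set of flows $w=(w_{ab})$ on the complete digraph on $[N]$, loops included, which are positive on every edge of $D$.

\emph{Step 1.} For $w\in W$ put $w_a=\sum_bw_{ab}$. Cut $I$ into consecutive intervals $I_1,\dots,I_N$ of lengths $w_a$, and cut $I_a$ into intervals $I_{ab}$ of lengths $w_{ab}$. For odd $a$, arrange these in increasing order of $b$, and let $f_w$ map each nondegenerate $I_{ab}$ onto $I_b$ by the increasing affine map. For even $a$, use decreasing order and the decreasing affine map.

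Since $\sum_aw_{ab}=w_b$, the function $f_w$ preserves $\lambda$. Up to a finite set, the points whose itinerary begins $I_{a_0},\dots,I_{a_m}$ form an interval of length
$$w_{a_0}\prod_{i=1}^m\frac{w_{a_{i-1}a_i}}{w_{a_{i-1}}}.$$
Every path of length $N$ in the support of $w$ passes through a vertex with at least two outgoing edges, by (i). So these lengths tend to zero uniformly, and $f_w$ is isomorphic to the one-sided Markov shift with transition probabilities $w_{ab}/w_a$. The countably many eventually periodic itineraries have measure zero, so $f_w\in\AMP$. The chain is irreducible, so $f_w$ is ergodic. If $d=1$ the chain is aperiodic, and $f_w$ is mixing.

\emph{Step 2.} Suppose $w\in W$ is supported on $D$. Then almost every itinerary $a_0,a_1,\dots$ is a path in $\tH$. The first coordinates of $a_0,\dots,a_{n-1}$ are the entries of the edge from $a_0$ to $a_1$. They are distinct, so by our numbering the points $x,\dots,f_w^{n-1}(x)$ have the pattern of that edge. Hence $\bmu_n(f_w)=\pi(w)$. Taking $w=w(\mu)$ proves the first two assertions.

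\emph{Step 3.} The map $w\mapsto\bmu_n(f_w)$ is continuous on $W$. To see this, fix $w$. For almost every $x$, the points $x,\dots,f_w^{n-1}(x)$ are distinct and lie in the interiors of intervals $I_{ab}$. For such $x$ these points vary continuously with the flow at $w$, so their pattern is constant near $w$. Bounded convergence gives the claim.

Now let $H=G_{n-1}$, so that $d=1$. For $\nu\in B$ and $0\le\e\le1$ define $w^\e(\nu)\in W$ and $\Psi_\e(\nu)\in P_n$ by
$$w^\e(\nu)_{ab}=(1-\e)w(\nu)_{ab}+\e N^{-2},\qquad\Psi_\e(\nu)=\bmu_n\big(f_{w^\e(\nu)}\big).$$
Then $\Psi$ is continuous on $[0,1]\times B$, and $\Psi_0$ is the identity by Step 2. So for small $\e>0$ the continuous map $\nu\mapsto\mu+\nu-\Psi_\e(\nu)$ takes $B$ into itself. It has a fixed point $\nu$, and then $\Psi_\e(\nu)=\mu$.

All entries of $w^\e(\nu)$ are positive. The corresponding function therefore maps each $I_a$ homeomorphically onto $I$, increasing for odd $a$ and decreasing for even $a$. So it is continuous, and it is mixing by Step 1.
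\end{proof}

\section{Open Questions}

\subsection*{Continuous functions}
Theorem \ref{affine} produces continuous functions only for the top-dimensional face, because the perturbation in Step 3 can introduce patterns outside $H$.

\begin{question}
Which boundary points of $P_n$ are realized by continuous functions in $\AMP$? Do they form a union of open faces?
\end{question}

The functions built for Theorem \ref{uniform}(2) are discontinuous, while those of \cite{ms} are continuous but come with a weaker entropy estimate.

\begin{question}
Can the function in Theorem \ref{uniform}(2) be chosen continuous?
\end{question}

\subsection*{Other processes}
A process with stationary increments and no ties also determines an element of $P_\infty$, which need not be separated. Proposition \ref{separated} thus leaves open the other half of the problem in \cite{bandt}.

\begin{question}
Which elements of $P_\infty$ come from processes with stationary increments?
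\end{question}

\begin{thebibliography}{99}

\bibitem{abllp}
A.~Abrams, E.~Babson, H.~Landau, Z.~Landau, and J.~Pommersheim, \emph{Distributions of order patterns of interval maps,} arXiv:1003.5561.

\bibitem{ap}
S.~Alpern and V.~S.~Prasad, \emph{Coding a stationary process to one with prescribed marginals,} Ann.~Probab.~17 (1989) 1658--1663.

\bibitem{bandt}
C.~Bandt, \emph{Statistics and modelling of order patterns in univariate time series,} arXiv:2212.14386.

\bibitem{bs}
C.~Bandt and F.~Shiha, \emph{Order patterns in time series,} J.~Time Ser.~Anal.~28 (2007) 646--665.

\bibitem{bp}
J.~Borga and R.~Penaguiao, \emph{The feasible region for consecutive patterns of permutations is a cycle polytope,} arXiv:1910.02233.

\bibitem{gh}
J.~Greb\'\i k and C.~Higgins, \emph{Complexity of finite Borel asymptotic dimension,} arXiv:2411.08797.

\bibitem{kechris}
A.~S.~Kechris, Classical Descriptive Set Theory, Springer-Verlag, New York, 1995.

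\bibitem{ks}
K.~Keller and M.~Sinn, \emph{Kolmogorov--Sinai entropy from the ordinal viewpoint,} arXiv:0903.0459.

\bibitem{kieffer}
J.~C.~Kieffer, \emph{On coding a stationary process to achieve a given marginal distribution,} Ann.~Probab.~8 (1980) 131--141.

\bibitem{ms}
B.~Maga and S.~Szepessy, \emph{The generic behavior of permutation entropy for continuous maps,} arXiv:2611.12789.

\bibitem{rudin}
W.~Rudin, Functional Analysis, second edition, McGraw-Hill, New York, 1991.

\end{thebibliography}
\end{document}
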